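\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PV}{\mathcal{V}}
\newcommand{\DV}{\mathcal{S}}
\newcommand{\Pic}{\mathbf{P}}
\newcommand{\Fl}{F\ell}
\newcommand{\Gr}{Gr}

\begin{document}

\title[Cohomology of picture spaces and picture varieties]{On the cohomology of graph picture spaces\\ and picture varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin showed that the Tutte polynomial of a graph $G$ determines the homology groups of the space $\X^d(G)$ of pictures of $G$ in complex projective $d$-space. We find the integral cohomology ring of $\X^d(G)$ for every graph, and prove that it determines $G$ up to isomorphism (provided, when $d=2$, that loops are excluded). We then turn to the picture variety $\PV^d(G)$, which Martin suspected always to have only even-dimensional homology. In the plane, this holds if and only if $\PV^2(G)$ is the whole picture space. It holds in all dimensions at once if and only if $G$ has no $K_4$ minor.
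\end{abstract}

\maketitle

\section{Introduction}

Varieties of points and lines with prescribed incidences are a meeting place of Schubert calculus and combinatorial rigidity. This paper concerns those whose incidences are prescribed by a graph. They were introduced by Martin~\cite{M1}, and our aim is to find out how much of the graph their topology remembers.

Let $G=(V,E)$ be a finite graph, with loops and parallel edges allowed, and let $d\ge2$. A \emph{picture} $\Pic$ of $G$ assigns to each vertex $v$ a point $\Pic(v)$ of $\Pp^d=\Pp^d_\Cc$, and to each edge $e$ a line $\Pic(e)$ through the points of its endpoints. The pictures form a projective algebraic set, the \emph{picture space} $\X^d(G)$, which is usually singular and reducible. The main theorem of~\cite{M2} says that $\X^d(G)$ is simply connected, that its homology is free abelian and vanishes in odd degrees, and that
\begin{equation}\label{martin}
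\sum_i q^i\operatorname{rank}H_{2i}(\X^d(G))
=([d]_q-1)^{|V|-c}\,[d+1]_q^{c}\;\mathbf T_G\!\left(\frac{[2]_q[d]_q}{[d]_q-1},\,[d]_q\right).
\end{equation}
Here $\mathbf T_G$ is the Tutte polynomial, $c$ is the number of components of $G$, and $[d]_q=1+q+\dots+q^{d-1}$. The cohomology ring is found in \cite[\S7]{M2} only when $\X^d(G)$ is smooth, that is, when $G$ is a forest with loops attached.

Our main result is that the presentation given there is valid for all graphs, and that the ring is a complete invariant. Put $h_d(x,y)=\sum_{i=0}^d x^iy^{d-i}$.

\begin{theorem}\label{main}
Let $G=(V,E)$ be a graph and $d\ge2$.
\begin{enumerate}
\item The ring $H^*(\X^d(G);\Zz)$ is generated by classes $x_v$ $(v\in V)$ and $z_e$ $(e\in E)$ of degree $2$, with defining relations
\[
x_v^{d+1}=0,\qquad h_d(x_v,z_e-x_v)=0,\qquad (x_v-x_w)(z_e-x_v-x_w)=0.
\]
The first is imposed for every vertex, the second for every endpoint $v$ of an edge $e$, and the third for every edge $e=vw$.
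\item For $e=vw$ put $u_e=x_v+x_w-z_e$. The ring has a $\Zz$-basis consisting of the \emph{standard monomials}
\[
\prod_{e\in F}u_e^{b_e}\prod_K x_K^{a_K}\qquad (F\subset E,\quad 1\le b_e\le d-1,\quad 0\le a_K\le d),
\]
where $K$ runs over the components of $(V,F)$, and $x_K=x_v$ for any vertex $v$ of $K$.
\item Let $G'$ be another graph. Suppose that $d\ge3$, or that $G$ and $G'$ are loopless. Then $\X^d(G)$ and $\X^d(G')$ have isomorphic graded cohomology rings if and only if $G\cong G'$. In particular, they are homotopy equivalent only if $G\cong G'$.
\end{enumerate}
\end{theorem}

Counting the basis in (2) gives back~\eqref{martin}. The hypothesis in (3) cannot be dropped (Example~\ref{duality}).

The natural next question is whether Martin's theorem holds for the \emph{picture variety} $\PV^d(G)$, the closure of the set of pictures in which the points $\Pic(v)$ are distinct. In \cite[\S5]{M2}, Martin treats simple connectivity for $d=2$, and states the suspicion that the homology of $\PV^d(G)$ is always free abelian and zero in odd degrees. Call a compact space with this property \emph{even}, and say that a space \emph{has odd cohomology} if some rational cohomology group of odd degree is nonzero. Call a graph \emph{sparse} if every subgraph with $k\ge2$ vertices has at most $2k-3$ edges. This is independence in the planar rigidity matroid.

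\begin{theorem}\label{variety}
Let $G$ be a simple graph with $n$ vertices.
\begin{enumerate}
\item $\PV^d(G)$ is simply connected for every $d\ge2$.
\item If $G$ is sparse, then $\PV^2(G)=\X^2(G)$, which is even. If $G$ is not sparse, then $\PV^d(G)$ has odd cohomology for every $d\ge2$.
\item If $G$ has no $K_4$ minor, then $\PV^d(G)$ is even for every $d\ge2$. If $G$ has a $K_4$ minor, then $\PV^d(G)$ has odd cohomology for every $d\ge n-2$.
\end{enumerate}
\end{theorem}

The equality in (2) is from \cite[Theorem~4.5]{M1}. Thus, in the plane, the suspicion is wrong for every graph not already covered by the theorem on picture spaces. This includes $K_4$, so the conclusion of the calculation sketched for $\PV^2(K_4)$ in \cite[\S5]{M2} is incorrect; see Example~\ref{K4}. Theorem~\ref{variety} does not settle the case of a sparse graph with a $K_4$ minor when $3\le d\le n-3$.

Section~\ref{prelim} fixes notation and collects the topological facts we need. Section~\ref{proof} proves Theorem~\ref{main}. The first two parts use the deletion--contraction square of~\cite{M2}. The closest precedent we know for the third is due to Walters~\cite{Walters}. He studies the algebra generated by the Chern classes of the edges on the open space of pictures with adjacent points distinct, and proves that for $d=2$ it distinguishes trees. Like him, we use the classes with a vanishing power as an invariant.

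In Section~\ref{variety-section} we reduce the study of $\PV^d(G)$ to that of a variety of edge directions, and prove Theorem~\ref{variety}(1). Earlier work on these objects deals with their equations and degrees~\cite{M1,M3,Li}, and with the components of the picture space~\cite{EM}. Section~\ref{circuit-section} produces odd cohomology from a rigidity circuit, by showing that a certain class has no equivariant lift. Section~\ref{sp-section} treats $K_4$ minors.

\section{Graphs, Pictures and Even Spaces}\label{prelim}

\subsection{Graphs}
For $F\subset E$, let $c(F)$ be the number of components of $(V,F)$, and let $r(F)=|V|-c(F)$. By considering components, one sees that $G$ is sparse if and only if $|F|<2r(F)$ for all nonempty $F\subset E$. A set $F$ is a \emph{flat} if it contains every edge whose endpoints lie in one component of $(V,F)$. We write $G-e$ and $G/e$ for deletion and contraction. A \emph{flag} of $G$ is a pair $(v,e)$ in which $v$ is an endpoint of $e$.

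\subsection{Picture Spaces}
The points $\Pic(v)$ and lines $\Pic(e)$ define subbundles $\mathcal L_v$ and $\mathcal F_e$ of the trivial bundle $\Cc^{d+1}$ on $\X^d(G)$, of ranks $1$ and $2$. Put
\[
x_v=c_1(\mathcal L_v^*),\qquad z_e=c_1(\mathcal F_e^*),\qquad y_{e,v}=z_e-x_v\quad\text{for each flag }(v,e).
\]
A flag gives a map from $\X^d(G)$ to the manifold $\Fl$ of incident point--line pairs, which has dimension $2d-1$. By the projective bundle formula,
\begin{equation}\label{flag}
H^*(\Fl)=\Zz[x,y]/(x^{d+1},\,h_d(x,y)),
\end{equation}
and $x,y$ pull back to $x_v,y_{e,v}$. For $e=vw$ we also have $x_vy_{e,v}=c_2(\mathcal F_e)=x_wy_{e,w}$. Hence the relations of Theorem~\ref{main}(1) hold in $H^*(\X^d(G))$.

\subsection{Even Spaces}
Coefficients are integral unless we say otherwise. A locally compact space is \emph{even} if its compactly supported cohomology is finitely generated, free abelian, and zero in odd degrees. For projective algebraic sets this agrees with the earlier definition. The long exact sequence of a closed subset, the K\"unneth formula and the Leray spectral sequence give the following.
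\begin{enumerate}
\item[(E1)] A space with a finite filtration by closed subsets, whose successive differences are even, is even.
\item[(E2)] A product of even spaces is even. So is a fiber bundle with even fiber over an even, simply connected base.
\end{enumerate}

Let $T=\Cc^*$ act algebraically on a projective algebraic set $Y$. Equivariant cohomology $H_T^*(Y)$ is taken with rational coefficients, and is a module over $H_T^*(\mathrm{pt})=\Qq[t]$. The localization theorem (see~\cite{GKM}) says that the restriction map
\[
H_T^*(Y)\to H_T^*(Y^T)=H^*(Y^T;\Qq)\otimes\Qq[t]
\]
becomes an isomorphism when $t$ is inverted. If $Y$ has no odd cohomology, then the spectral sequence for $H_T^*(Y)$ degenerates, and we obtain a third fact.
\begin{enumerate}
\item[(E3)] If $Y$ has no odd cohomology, then $H_T^*(Y)\to H^*(Y;\Qq)$ is onto, and $Y^T$ has no odd cohomology.
\end{enumerate}

\section{Proof of the Main Theorem}\label{proof}

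\subsection{The Presentation}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
Let $R$ be the ring with the stated presentation. In the variables $x_v,u_e$, the relations for $e=vw$ include
\[
h_d(x_v,x_w-u_e)=0,\qquad (x_v-x_w)u_e=0.
\]
The first expresses $u_e^d$ through lower powers of $u_e$. The second lets us identify $x_v$ with $x_w$ in any monomial divisible by $u_e$. So the standard monomials are well defined and span $R$. Since $R$ maps to $H^*(\X^d(G))$, it remains to show that their images form a basis.

We use induction on $|E|$. If $E=\emptyset$, then $\X^d(G)=(\Pp^d)^V$ and the claim is clear. Otherwise choose $e=vw$, and put $X=\X^d(G)$ and $X'=\X^d(G-e)$.

If $e$ is a loop, then $X$ is the projective bundle $\Pp(\Cc^{d+1}/\mathcal L_v)$ over $X'$. Its tautological class is $y_{e,v}=x_v-u_e$. Hence $1,u_e,\dots,u_e^{d-1}$ is a basis of $H^*(X)$ over $H^*(X')$, and the claim follows.

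If $e$ is not a loop, let $Z\subset X'$ be the locus where $\Pic(v)=\Pic(w)$, and let $\tilde Z$ be its preimage in $X$. Then $Z=\X^d(G/e)$, and the generators for $G-e$ restrict to the corresponding generators for $G/e$. As in the case of a loop, $H^*(\tilde Z)$ has basis $1,u_e,\dots,u_e^{d-1}$ over $H^*(Z)$. The map $(X,\tilde Z)\to(X',Z)$ is a relative homeomorphism of compact polyhedral pairs, so there is an exact sequence
\[
\cdots\to H^i(X')\to H^i(X)\oplus H^i(Z)\to H^i(\tilde Z)\to H^{i+1}(X')\to\cdots.
\]
By induction $X'$, $Z$ and $\tilde Z$ are even. We therefore get a short exact sequence
\[
0\to H^*(X')\to H^*(X)\to\bigoplus_{b=1}^{d-1}H^*(Z)\,u_e^b\to0 .
\]
The standard monomials with $e\notin F$ come from a basis of the left term. If $e\in F$, the components of $F$ in $G$ correspond to those of $F-e$ in $G/e$. So the standard monomials with $e\in F$ map to a basis of the right term.
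\end{proof}

The basis has generating function $\sum_{F\subset E}[d+1]_q^{c(F)}([d]_q-1)^{|F|}$, which is the subset expansion of the right side of~\eqref{martin}. The basis also shows that $H^*(\X^d(G'))\to H^*(\X^d(G))$ is injective for every subgraph $G'$ of $G$. We use this freely below.

\subsection{Recovering the Graph}
In this subsection coefficients are complex. The classes $x_v$ and $z_e$ form a basis of $H^2=H^2(\X^d(G))$. For a flag $(v,e)$, let $\Pi_{v,e}\subset H^2$ be the plane spanned by $x_v$ and $z_e$. It generates a copy of $H^*(\Fl)$, because the picture space of the single edge $e$ is either $\Fl$ or a $\Pp^1$-bundle over $\Fl$.

Let $J\subset\X^d(G)$ be the locus where all the points coincide. On $J$, every $x_v$ restricts to the same class $x$, and $z_e$ restricts to a class $x+y_e$ with $h_d(x,y_e)=0$. The monomials $\prod_e y_e^{b_e}$ with $0\le b_e<d$ form a basis of $H^*(J)$ over $\Cc[x]/(x^{d+1})$.

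We also need a second description for a single edge $e=vw$ with $v\ne w$. Its picture space $\X^d(K_2)$ is the fiber product of two copies of $\Pp(\mathcal F_e)$ over the Grassmannian $\Gr$ of lines in $\Pp^d$. Put $s_v=x_v-y_{e,v}$, $s_w=x_w-y_{e,w}$ and $\delta=z_e^2-4c_2(\mathcal F_e)$. Then
\begin{equation}\label{edge}
H^*(\X^d(K_2))=H^*(\Gr)[s_v,s_w]/(s_v^2-\delta,\ s_w^2-\delta).
\end{equation}
The ring $H^*(\Gr)$ is generated by $z_e$ and $\delta$, with no relations below $H^{2d}$.

Call a class $a\in H^2$ \emph{short} if $a\ne0$ and $a^{d+1}=0$.

\begin{lemma}\label{short}
Up to scalars, the short classes are the $x_v$, the $y_{e,v}$ and, when $d=2$, the $z_e$.
\end{lemma}

\begin{proof}
Consider $\Fl$ first. The relations of degree $d+1$ in~\eqref{flag} are spanned by $x^{d+1}$, $y^{d+1}$ and $\sum_{i=1}^dx^iy^{d+1-i}$. So $(\alpha x+\beta y)^{d+1}=0$ if and only if the numbers $\binom{d+1}{i}\alpha^i\beta^{d+1-i}$, for $1\le i\le d$, are all equal. This means that $\alpha\beta=0$, or that $d=2$ and $\alpha=\beta$. It now suffices to show that a short class $a$ is a multiple of some $x_v$ or lies in some $\Pi_{v,e}$.

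Suppose that $k\ge2$ of the $z_e$ occur in $a$. Restricting to $J$ and setting $x=0$, we find that $k(d-1)<d+1$. Thus $d=k=2$. Let the two edges be $e,f$, and put $\xi_e=2y_e+x$ and $\xi_f=2y_f+x$, so that $\xi_e^2=\xi_f^2=-3x^2$. Write $a|_J=\alpha x+\beta\xi_e+\gamma\xi_f$, where $\beta\gamma\neq0$. The coefficient of $\xi_e\xi_f$ in the cube is $6\alpha\beta\gamma x$, so $\alpha=0$. But then the cube is
\[
-3x^2\bigl(\beta(\beta^2+3\gamma^2)\xi_e+\gamma(\gamma^2+3\beta^2)\xi_f\bigr)\ne0,
\]
a contradiction. So at most one $z_e$ occurs.

Suppose that $a=a'+\lambda x_v$, where $\lambda\neq0$ and $a'$ involves neither $x_v$ nor any edge at $v$. By the K\"unneth formula, the term $(d+1)\lambda^da'x_v^d$ of $a^{d+1}$ vanishes, so $a'=0$. We may therefore assume that $a$ involves exactly one $z_e$, and no vertices except the endpoints of $e$. If $e$ is a loop, we are done.

Otherwise write $a=\alpha z_e+\beta s_v+\gamma s_w$ in the ring~\eqref{edge}. We must show that $\beta\gamma=0$; suppose not. The coefficient of $s_vs_w$ in $a^{d+1}$ is a polynomial in $z_e$ and $\delta$ that lies in $H^{2d-2}(\Gr)$, so it vanishes identically. Its $z_e^{d-1}$ term has coefficient $(d+1)d\,\alpha^{d-1}\beta\gamma$, whence $\alpha=0$. Now $a|_J=(\beta+\gamma)(x-y_e)$, and the first paragraph gives $\beta+\gamma=0$. Then $a=2\beta(x_v-x_w)$, which does not involve $z_e$, a contradiction.
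\end{proof}

\begin{lemma}\label{planes}
Two linearly independent short classes $a,b$ satisfy $a^db^d=0$ if and only if they span one of the planes $\Pi_{v,e}$.
\end{lemma}

\begin{proof}
If $a,b\in\Pi_{v,e}$, then $a^db^d=0$ because $\dim\Fl<2d$. Suppose that they lie in no common plane. We may take them from the list in Lemma~\ref{short}. If one of them involves an edge $e$, then its $d$th power restricts on $J$ to $\pm xy_e^{d-1}$ plus terms of lower degree in $y_e$. In particular, that power is nonzero.

If $a$ and $b$ involve different edges $e,f$, then $a^db^d|_J$ contains the term $\pm x^2y_e^{d-1}y_f^{d-1}\ne0$. If $b=x_v$ and $a$ involves neither $v$ nor an edge at $v$, then $a^db^d\ne0$ by the K\"unneth formula. Up to symmetry, the remaining case is $a\in\{x_v,y_{e,v}\}$ and $b\in\{x_w,y_{e,w}\}$, for an edge $e=vw$ with $v\ne w$. The automorphism $s_v\mapsto-s_v$ of~\eqref{edge} exchanges $x_v$ and $y_{e,v}$, and fixes $x_w$ and $y_{e,w}$. Using it and its analogue for $w$, we reduce to the fact that $x_v^dx_w^d\ne0$.
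\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $I(G)$ be the bipartite graph whose nodes are the elements of $V\sqcup E$ and whose links are the flags. By Lemmas~\ref{short} and~\ref{planes}, the graded ring determines the set of planes $\Pi_{v,e}$, and these correspond bijectively to the links. Two of the planes meet in a line exactly when the links share a node, and that line is $\Cc x_v$ or $\Cc z_e$. So we know the links, the nodes of degree at least $2$, and their incidences. The remaining ends of links are nodes of degree $1$, and the number of isolated nodes follows from $\dim H^2=|V|+|E|$. Thus the ring determines $I(G)$ as an abstract graph.

It remains to decide, in each component of $I(G)$, which side of the bipartition consists of vertices. An isolated node is a vertex, and a component with one link is a vertex with a loop. Any other component has a node of degree at least $2$. If $d\ge3$, that node is a vertex if and only if its line is spanned by a short class. If $G$ is loopless, then all the nodes on the edge side have degree $2$. This identifies the edge side unless the component is a cycle, in which case both choices give the same graph.
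\end{proof}

\begin{example}\label{duality}
Duality in $\Pp^2$ exchanges a line carrying two points with a point lying on two lines. So $K_2$ and the graph with one vertex and two loops have isomorphic planar picture spaces. Their Tutte polynomials are $x$ and $y^2$. For $d=2$, and with loops allowed, this gives a negative answer to the question in \cite[\S8]{M2} of whether the Poincar\'e series determines the Tutte polynomial.
\end{example}

\section{The Picture Variety}\label{variety-section}

From now on graphs are loopless, and each edge is given an orientation. A \emph{configuration} is an element $p\in(\Cc^d)^V$. For $e=vw$ put $p_e=p_v-p_w$, and let $F(p)=\{e: p_e=0\}$. The sets $F(p)$ are exactly the flats of $G$. If $p_e\neq0$, we write $[p_e]\in\Pp^{d-1}$ for the line it spans.

\begin{defn}
The \emph{direction variety} $\DV^d(G)\subset(\Pp^{d-1})^E$ is the closure of the set of tuples $([p_e])_{e\in E}$ with $F(p)=\emptyset$. For $F\subset E$, we abbreviate $\DV^d((V,F))$ to $\DV^d(F)$. Given $m\in(\Pp^{d-1})^E$, a \emph{drawing of $m$ on $F$} is a configuration $p$ with $p_e\in m_e$ for all $e\in F$. The drawing is \emph{nontrivial} if $p_e\ne0$ for some $e\in F$.
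\end{defn}

For $d=2$, this is a compactification of the affine slope variety of~\cite{M1,M3}. The variety $\DV^d(G)$ is irreducible and stable under $GL_d$, and it projects onto each $\DV^d(F)$. A picture whose points lie in the chart $\Cc^d\subset\Pp^d$ is the same thing as a pair $(p,m)$ in which $p$ is a drawing of $m$ on $E$. Part (b) of the next lemma is a case of a result of Li~\cite[\S2.1]{Li}; we include the short proof.

\begin{lemma}\label{criterion}
\begin{enumerate}
\item[(a)] A picture $(p,m)$ lies in $\PV^d(G)$ if and only if $m|_{F(p)}\in\DV^d(F(p))$. In that case $m\in\DV^d(G)$.
\item[(b)] A tuple $m$ lies in $\DV^d(G)$ if and only if it has a nontrivial drawing on every nonempty $F\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(p,m)\in\PV^d(G)$, then $m\in\DV^d(G)$ by continuity, and we may project to $\DV^d(F(p))$. For the converse, since $\PV^d(G)$ is closed, we may assume that $m_e=[p'_e]$ for all $e\in F(p)$, for some injective configuration $p'$. Then $(p,m)$ is the limit, as $\lambda\to0$, of the pictures determined by $p+\lambda p'$.

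(b) Having a nontrivial drawing on $F$ is a rank condition on $m$, hence closed. It holds on a dense subset of $\DV^d(G)$, which proves necessity. Conversely, let $p$ be a nontrivial drawing on $E$. Then $F(p)\ne E$, so $m|_{F(p)}\in\DV^d(F(p))$ by induction on $|E|$. Now apply (a).
\end{proof}

\begin{lemma}\label{linear}
Every fiber of $\DV^d(G)\to\DV^d(G-e)$ is a nonempty linear subspace of $\Pp^{d-1}$.
\end{lemma}

\begin{proof}
We already know that the map is onto. Fix $m\in\DV^d(G-e)$ and a set $F\ni e$, and let $D$ be the vector space of drawings of $m$ on $F-e$. If some nontrivial $p\in D$ has $p_e=0$, then $(m,\ell)$ has a nontrivial drawing on $F$ for every $\ell\in\Pp^{d-1}$. Otherwise it has one exactly when $\ell\subset\{p_e:p\in D\}$. By Lemma~\ref{criterion}(b), the fiber is the intersection of these linear subspaces over all $F\ni e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{variety}(1)]
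By Lemmas~\ref{criterion}(a) and~\ref{linear}, every fiber of $\PV^d(G)\to\PV^d(G-e)$ is a projective space, possibly a point. By a theorem of Smale~\cite{Smale}, a continuous surjection of compact connected polyhedra, whose fibers are connected and simply connected polyhedra, induces an isomorphism of fundamental groups. Deleting the edges one at a time, we arrive at $(\Pp^d)^V$.
\end{proof}

For a configuration $p$, define $\rho_p:\DV^d(G)\to\DV^d(G)$ by
\[
(\rho_pm)_e=\begin{cases}m_e&\text{if }e\in F(p),\\ [p_e]&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{criterion}(a), this is a retraction onto the fiber of $\PV^d(G)$ over $p$, and that fiber is a copy of $\DV^d(F(p))$.

\begin{proposition}\label{transfer}
\begin{enumerate}
\item[(a)] If $\DV^d(G)$ is even, then so is $\PV^d(G)$.
\item[(b)] Let $G'$ be an induced subgraph of $G$, and let $2\le d'\le d$. If $\DV^{d'}(G')$ has odd cohomology, then so does $\PV^d(G)$.
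\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $i$, and let $A=H^i(\DV^d(G))$. The configurations with $F(p)$ equal to a given flat $F$ form a path-connected set. So the endomorphism $\epsilon_F=\rho_p^*$ of $A$ depends only on $F$. For small $\lambda\ne0$ we have $F(p+\lambda p')=F(p)\cap F(p')$, and $\rho_{p+\lambda p'}$ tends to $\rho_p\rho_{p'}$ as $\lambda\to0$. Therefore
\[
\epsilon_F\epsilon_{F'}=\epsilon_{F\cap F'},\qquad\epsilon_E=1.
\]
Splitting $A$ into common eigenspaces of these commuting idempotents, we get $A=\bigoplus_FA_F$. The sum is over flats, and $\epsilon_{F'}$ acts on $A_F$ as $1$ if $F\subset F'$ and as $0$ otherwise.

Let $\pi:\PV^d(G)\to B=(\Pp^d)^V$ be the projection. For $g\in PGL_{d+1}$, let $B_g$ be the open set of $b\in B$ with $gb\in(\Cc^d)^V$. Taking the edge directions of $g\Pic$ defines a map $\pi^{-1}(B_g)\to\DV^d(G)$. This gives a map of sheaves on $B_g$ from the constant sheaf $A$ to $R^i\pi_*\Zz$. Its stalk at $b$ is a map $A\to H^i(\pi^{-1}(b))$, which does not depend on $g$, because $\{g:b\in B_g\}$ is path-connected. So these maps glue to a map of sheaves on $B$.

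The stalk at $b$ is restriction to the image of the retraction $\rho_{gb}$. Hence it is onto, with kernel $\bigoplus_{F\not\subset F(gb)}A_F$. Let $\Delta_F\cong(\Pp^d)^{c(F)}$ be the closed subset of $B$ on which the two endpoints of each edge of $F$ coincide. We have shown that $R^i\pi_*\Zz$ is the direct sum of the constant sheaves $A_F$ on the sets $\Delta_F$. The Leray spectral sequence of $\pi$ thus has
\[
E_2^{j,i}=\bigoplus_FH^j(\Delta_F;A_F).
\]
These groups are free abelian, and vanish unless $i$ and $j$ are both even. The claim follows.

(b) The edge set of $G'$ is a flat, so $\DV^{d'}(G')$ is a retract of $\DV^{d'}(G)$. By Lemma~\ref{criterion}(b), we have $\DV^{d'}(G)=\DV^d(G)\cap(\Pp^{d'-1})^E$. This set is open and closed in the fixed locus of the action of $T$ on $\DV^d(G)$ that fixes $\Cc^{d'}$ and scales a complement. Finally, $\DV^d(G)$ is the fiber of $\PV^d(G)$ over $p=0$. It is open and closed in the fixed locus of the action of $T$ on $\PV^d(G)$ by dilation of the chart $\Cc^d$. Now apply (E3) twice.
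\end{proof}

\section{Rigidity Circuits}\label{circuit-section}

In this section we work in the plane. A drawing on $F$ is a solution of $|F|$ linear equations, in $2r(F)$ unknowns modulo trivial drawings. So there is always a nontrivial one when $|F|<2r(F)$. If $G$ is sparse, Lemma~\ref{criterion} therefore gives $\DV^2(G)=(\Pp^1)^E$ and $\PV^2(G)=\X^2(G)$. This is the first assertion of Theorem~\ref{variety}(2). The second follows from Proposition~\ref{transfer}(b) and the next two results.

\begin{lemma}\label{circuit}
A simple graph that is not sparse has a connected induced subgraph $C$, with $n$ vertices say, such that $C$ has $2n-2$ edges, every proper subgraph of $C$ is sparse, and $C$ has a vertex of degree $3$.
\end{lemma}

\begin{proof}
Choose a minimal induced subgraph $C$ with $n\ge2$ vertices and $N\ge2n-2$ edges. It is connected by minimality, and $n\ge4$ because it is simple. Let $k$ be its minimum degree. Deleting a vertex of that degree shows that $N-k\le2n-5$, so $k\ge3$. Also $nk\le2N\le4n-10+2k$, so $k<4$. Hence $k=3$ and $N=2n-2$. Proper subgraphs are then sparse by minimality.
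\end{proof}

\begin{proposition}\label{odd}
If $C=(V,E)$ is as in Lemma~\ref{circuit}, then $S=\DV^2(C)$ has odd cohomology.
\end{proposition}

\begin{proof}
Put $r=n-1$ and $P=(\Pp^1)^E$. Let $L=(\Cc^2)^V/\Cc^2$ be the space of configurations modulo translation, so that $\dim L=|E|=2r$. Let $T$ act on $\Cc^2$ with weights $1$ and $-1$. Define
\[
\tilde S=\{([p],m)\in\Pp(L)\times P\ :\ p_e\in m_e\text{ for all }e\in E\}.
\]
This is the zero locus of an invariant section of the bundle $\bigoplus_e\mathcal O(1)\otimes(\Cc^2/m_e)$, so each of its components has dimension at least $2r-1$. The part of $\tilde S$ with $F(p)=\emptyset$ is irreducible of dimension $2r-1$, and the section is transverse there. For a nonempty flat $F\ne E$, the part with $F(p)=F$ has dimension
\[
2(r-r(F))-1+|F|\le2r-2.
\]
Hence $\tilde S$ is irreducible, and its projection to $P$ is a surjection $\pi:\tilde S\to S$. Moreover, the equivariant fundamental class of $\tilde S$ is the Euler class
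\[
\prod_{e\in E}(\zeta+\eta_e),\qquad\text{where }\ \zeta=c_1^T(\mathcal O(1)),\quad\eta_e=c_1^T(\Cc^2/m_e).
\]
Note that $\eta_e^2=t^2$. Let $\sigma_j$ be the $j$th elementary symmetric function of the $\eta_e$, and put $\alpha=2\zeta-\sigma_1$. We define a $\Qq[t]$-linear map
\[
\Phi:H_T^*(S)\to\Qq[t],\qquad\Phi(g)=\int_{\tilde S}\alpha\cdot\pi^*g.
\]

\emph{Step 1: $\Phi=0$.} We have
\[
\alpha\prod_e(\zeta+\eta_e)=2\zeta^{2r+1}+\sigma_1\zeta^{2r}+(2\sigma_2-\sigma_1^2)\zeta^{2r-1}+(\text{lower powers of }\zeta).
\]
The total equivariant Chern class of $L$ is $(1-t^2)^r$. So integration over $\Pp(L)$ sends $\zeta^{2r+1},\zeta^{2r},\zeta^{2r-1}$ to $rt^2,0,1$ respectively, and sends lower powers to $0$. The pushforward of the class above to $P$ is therefore
\[
2rt^2+2\sigma_2-\sigma_1^2=2rt^2-\sum_e\eta_e^2=0 .
\]
By the projection formula, $\Phi$ vanishes on the image of $H_T^*(P)$. Now $S^T$ is a subset of the finite set $P^T$. By localization, for each $g\in H_T^*(S)$ some multiple $t^jg$ lies in that image. Thus $t^j\Phi(g)=0$, and so $\Phi(g)=0$.

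\emph{Step 2: some ordinary class $g\in H^*(S;\Qq)$ has $\int_{\tilde S}\alpha\cdot\pi^*g\ne0$.} Here $\alpha$ denotes its image in ordinary cohomology. Let $u$ be a vertex of degree $3$, with neighbors $a,b,c$, and let $E'$ be the edge set of $C-u$. This graph is sparse and has $2n-5$ edges. Its configurations, modulo translation and scaling, form a projective space of the same dimension $2n-5$. Since $\DV^2(C-u)=(\Pp^1)^{E'}$, the rational map from this projective space to $(\Pp^1)^{E'}$ is dominant, and hence generically finite.

Choose a nonempty Zariski-open set $\Omega\subset(\Pp^1)^{E'}$ over which the fibers are finite and nonempty, and contain no configuration with $p_a,p_b,p_c$ on a line. The fiber over $m'\in\Omega$ is open in the projective space of drawings of $m'$. So $m'$ has just one nontrivial drawing in $C-u$, up to translation and scaling.

It follows that the points $[p]\in\Pp(L)$ that are drawings of $m'$ on $E'$ form a projective plane. Its affine part records the position of $u$, and on its line at infinity $C-u$ is collapsed to a point. The conditions $p_u=p_a$, $p_u=p_b$ and $p_u=p_c$ define three noncollinear points of this plane. As $m'$ varies, we get a $\Pp^2$-bundle over $\Omega$ with three disjoint sections. Let $\tilde S_\Omega$ and $S_\Omega$ be the open parts of $\tilde S$ and $S$ lying over $\Omega$. Then $\tilde S_\Omega$ is the blowup of the bundle along the three sections, so it is a complex manifold.

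The directions $m_{ua},m_{ub},m_{uc}$ specify a line through each of the three points, and $[p]$ lies on all three lines. The lines cannot all coincide, so they determine $[p]$. Thus the proper map $\tilde S_\Omega\to S_\Omega$ is bijective, and hence a homeomorphism.

In one fiber, let $\gamma\cong\Pp^1$ be the exceptional curve over the point $p_u=p_a$. Along $\gamma$ the direction $m_{ua}$ runs once over $\Pp^1$, while $[p]$ and all other directions are constant. So $\int_\gamma\alpha=-1$. The Poincar\'e dual of $\gamma$ is a class in $H_c^*(\tilde S_\Omega;\Qq)=H_c^*(S_\Omega;\Qq)$. Let $g\in H^*(S;\Qq)$ be its extension by zero. Then
\[
\int_{\tilde S}\alpha\cdot\pi^*g=\int_\gamma\alpha=-1.
\]

If $g$ had an equivariant lift $\hat g$, this integral would be the value of $\Phi(\hat g)$ at $t=0$, contrary to Step~1. So $g$ has no lift, and $S$ has odd cohomology by (E3).
\end{proof}

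\begin{example}\label{K4}
Here is an independent check for $K_4$; nothing else depends on it. Each pair of opposite edges gives a binary quadratic form, whose roots are the two directions. By Desargues' involution theorem, $\DV^2(K_4)\subset(\Pp^1)^6$ is the hypersurface on which the three forms are linearly dependent. For $q$ odd, summing over pencils of forms shows that its number of points over $\mathbb F_q$ is
\begin{multline*}
(q+1)(2q+1)^3+q^2(q+1)^3-q(q+1)(4q+1)\\
=1+6q+14q^2+19q^3+11q^4+q^5 .
\end{multline*}
By the Lefschetz hyperplane theorem, $H^4$ has rank $\binom62=15$ and is pure of weight $4$. The coefficient $14$ is possible only if a class of weight $4$ occurs in odd degree.
\end{example}

\section{Series--Parallel Graphs}\label{sp-section}

\subsection{Graphs without a $K_4$ Minor}
A \emph{network} is a graph with two distinguished vertices, its terminals, that can be built from single edges by series and parallel composition. By a theorem of Duffin~\cite{Duffin}, each block of a graph with no $K_4$ minor is a network, apart from isolated vertices. The direction variety of a graph is the product of those of its blocks, since configurations of the blocks can be translated to fit together. So, by (E2) and Proposition~\ref{transfer}(a), the first half of Theorem~\ref{variety}(3) will follow once we show that $\DV^d(N)$ is even for every network $N$.

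Let $N^+$ be obtained from $N$ by adding a new edge between the terminals. By Lemma~\ref{linear}, the fiber of $\DV^d(N^+)$ over $m\in\DV^d(N)$ is $\Pp(M(m))$, for some nonzero subspace $M(m)\subset\Cc^d$. If $N$ is a single edge $e$, then $M(m)=m_e$.

\begin{lemma}\label{compose}
Let $N$ be a composition of $N_1$ and $N_2$. Let $m_i\in\DV^d(N_i)$, and put $M_i=M(m_i)$ and $m=(m_1,m_2)$.
\begin{enumerate}
\item[(a)] For a parallel composition, $m\in\DV^d(N)$ if and only if $M_1\cap M_2\ne0$. In that case $M(m)=M_1\cap M_2$.
\item[(b)] For a series composition, $m\in\DV^d(N)$ always. We have $M(m)=M_1+M_2$ if $M_1\cap M_2=0$, and $M(m)=\Cc^d$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that graphs $G_1,G_2$ share only an edge $e$ and its endpoints. We claim that $\DV^d(G_1\cup G_2)$ consists of the pairs of points of $\DV^d(G_1)$ and $\DV^d(G_2)$ that agree on $e$. Given such a pair, approximate its two members by sequences of configurations. Apply to the second sequence linear maps tending to the identity, so that the directions of $e$ agree. After a scaling and a translation, the two configurations then agree at the endpoints of $e$, and can be glued. This proves one inclusion, and the other is clear.

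In case (a), $N^+$ is obtained by gluing $N_1^+$ and $N_2^+$ along their new edges, and the assertion follows. In case (b), glue $N_1^+$ and $N_2^+$ along their new edges to two sides of a triangle, and then delete those two sides to obtain $N^+$. By Lemma~\ref{criterion}(b), $\DV^d(K_3)$ consists of the linearly dependent triples of lines. So $\ell\subset M(m)$ if and only if there are lines $\ell_i\subset M_i$ with $\ell,\ell_1,\ell_2$ dependent. This gives (b).
\end{proof}

\begin{proposition}
For every network $N$ and every $d\ge2$, the variety $\DV^d(N)$ is even.
\end{proposition}

\begin{proof}
Since $\DV^d(N^+)\to\DV^d(N)$ is proper, $\dim M(m)$ is upper semicontinuous. On the locus where this dimension is $j$, the map $M$ to the Grassmannian of $j$-planes has closed graph, so it is continuous. It is also $GL_d$-equivariant, and hence a fiber bundle. By (E1) and (E2), it suffices to prove that each fiber
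\[
Y(N,M_0)=\{m\in\DV^d(N): M(m)=M_0\}
\]
is even. For a single edge, this set is a point or empty.

Let $N$ be a composition of $N_1$ and $N_2$, and assume the claim for both. Partition $Y(N,M_0)$ according to the dimensions of $M_1$, $M_2$ and $M_1\cap M_2$. These dimensions are upper semicontinuous, so by (E1) it is enough to treat one nonempty part. By Lemma~\ref{compose}, that part is a fiber bundle with even fiber $Y(N_1,M_1)\times Y(N_2,M_2)$. Its base $O$ consists of the pairs $(M_1,M_2)$ with the three given dimensions, subject to at most one further condition: either $M_1\cap M_2=M_0$ or $M_1+M_2=M_0$. The map
\[
(M_1,M_2)\mapsto(M_1\cap M_2\subset M_1\subset M_1+M_2)
\]
makes $O$ a bundle over a partial flag manifold. Its fiber is the affine space of complements to $M_1/(M_1\cap M_2)$ in $(M_1+M_2)/(M_1\cap M_2)$. Thus $O$ is even and simply connected, and (E2) finishes the proof.
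\end{proof}

\subsection{Graphs with a $K_4$ Minor}
By Proposition~\ref{transfer}(b), the second half of Theorem~\ref{variety}(3) reduces to the following statement.

\begin{proposition}
If $G$ is connected, has $n$ vertices and has a $K_4$ minor, then $\DV^{n-2}(G)$ has odd cohomology.
\end{proposition}

\begin{proof}
Partition $V$ into four connected, pairwise adjacent sets $A_1,\dots,A_4$. Let $E_0$ be the set of edges lying within a part. Let $\Theta\subset E_0$ consist of a spanning tree of each part, so that $|\Theta|=n-4$. Choose one edge between each pair of parts, and identify the set $K$ of these six edges with $E(K_4)$. Put $d=n-2$ and write
\[
\Cc^d=\Cc^2\oplus\bigoplus_{f\in\Theta}\Cc\varepsilon_f .
\]
Let $T$ act trivially on $\Cc^2$, and with distinct nonzero weights on the vectors $\varepsilon_f$. Define
\[
Y=\{m\in\DV^d(G)^T:\ m_f=[\varepsilon_f]\text{ for }f\in\Theta,\ \ m_e\subset\Cc^2\text{ for }e\in K\}.
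\]
This set is open and closed in the fixed locus. By (E3) and Proposition~\ref{odd}, it suffices to show that $\DV^2(K_4)$ is a retract of $Y$.

First we check that $m|_K\in\DV^2(K_4)$ for each $m\in Y$. Let $F$ be the union of the cycles in $K\cup\Theta$, and let $p$ be a nontrivial drawing of $m$ on $F$. For $f\in F\cap\Theta$, sum the $\varepsilon_f$-coordinates of the vectors $p_e$ around a cycle through $f$. Only $f$ can contribute, so $p_f=0$. Any two edges of $K$ that meet $A_i$ belong to a triangle of $K_4$, and this triangle lifts to a cycle in $K\cup\Theta$. So their endpoints in $A_i$ are joined by a path in $F\cap\Theta$, and have the same position. After projection to $\Cc^2$, the four positions obtained in this way form a nontrivial drawing of $m|_K$ on $E(K_4)$. Proper subgraphs of $K_4$ are sparse, so Lemma~\ref{criterion}(b) gives $m|_K\in\DV^2(K_4)$.

Next we construct a section of the map $m\mapsto m|_K$. Choose a configuration $p'$ with $p'_f=\varepsilon_f$ for all $f\in\Theta$. Then $p'_e\ne0$ for all $e\in E_0$, so $p'$ defines a point of $\DV^d(E_0)$. Let $m^0$ be its limit under $\lambda\in T$ as $\lambda\to0$. This is a fixed point, and $m^0_f=[\varepsilon_f]$ for $f\in\Theta$.

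Given $\mu\in\DV^2(K_4)$, extend $m^0$ to $E$ by giving the direction $\mu_{ij}$ to every edge between $A_i$ and $A_j$. Suppose that $\mu$ comes from four distinct points of $\Cc^2$. Applying Lemma~\ref{criterion}(a) to the configuration that places $A_i$ at the $i$th point, we see that the extension lies in $\DV^d(G)$, and hence in $Y$. By continuity the same holds for every $\mu$. This is the required section.
\end{proof}

\section{Some Open Problems}

1. Let $G$ be sparse, with a $K_4$ minor, and let $3\le d\le n-3$. When is $\PV^d(G)$ even? We have no general answer. A natural guess, consistent with Theorem~\ref{variety}, is that $\PV^d(G)$ is even if and only if no connected component of the $d$-parallel matroid of $G$ (see~\cite{Whiteley}) is supported on a subgraph with a $K_4$ minor.

2. Proposition~\ref{odd} shows that odd cohomology exists, but does not compute it. What are the Betti numbers of $\DV^2(C)$ for a rigidity circuit $C$? Can the homology of a picture variety have torsion?

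3. Theorem~\ref{main}(3) says that the cohomology ring retains the whole graph, whereas the groups depend only on the Tutte polynomial and the numbers of vertices and components. Is there an analogue of Example~\ref{duality} for each $d\ge3$, that is, a pair of connected graphs with the same series~\eqref{martin} but different Tutte polynomials?

\end{document}
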